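\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand\Ga{\Gamma}
\newcommand\Om{\Omega}
\newcommand\ov{\overline}
\newcommand\K{\mathbf{K}}
\newcommand\C{\mathbf{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\PO{\mathrm{P\Omega}}
\newcommand\AGaL{\mathrm{A\Gamma L}}
\newcommand\VO{\mathrm{VO}}
\newcommand\A{\mathrm{A}}
\newcommand\M{\mathrm{M}}
\newcommand\Fi{\mathrm{Fi}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Set-homogeneous graphs]{A short proof that finite
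$k$-set-homogeneous graphs are $k$-homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yin and Zhou proved that a finite graph is $k$-set-homogeneous if and only
if it is $k$-homogeneous, and so classified these graphs for $k\ge2$. A shorter
proof is given, which works with the full automorphism group throughout. The
affine groups need no classification when $k=2$, and need one only over the
field of order $2$ when $k=3$. The almost simple groups are treated by a few
uniform arguments. Given the published lists and tables for groups of ranks $3$
and $4$, every step can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is a short solution of the following problem, which was
first solved by Li, Yin and Zhou \cite{LYZ}.

\medskip
\noindent{\bf Problem A.} Determine the finite graphs whose automorphism group
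is transitive on the induced copies of each graph with at most $k$ vertices.
\medskip

The problem comes from the study of \emph{homogeneous} graphs, in which all
isomorphisms between induced subgraphs are restrictions of automorphisms. The
finite ones were found by Sheehan \cite{Sheehan} and Gardiner \cite{Gardiner}.
Ronse \cite{Ronse} showed that no new finite graphs arise if one asks only that
isomorphic induced subgraphs lie in one orbit. Both conditions can be restricted
to small subgraphs.

\begin{definition}
Let $k$ be a positive integer. A graph $\Ga$ is \emph{$k$-homogeneous} if every
isomorphism between induced subgraphs with at most $k$ vertices extends to an
automorphism. It is \emph{$k$-set-homogeneous} if any two isomorphic induced
subgraphs with at most $k$ vertices lie in the same orbit of $\Aut(\Ga)$.
\end{definition}

The finite $k$-homogeneous graphs were determined by Cameron \cite{Cam80} for
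$k\ge5$, by Buczak \cite{Buczak} for $k=4$, and by Cameron and Macpherson
\cite{CM} for $k=3$. For $k=2$ they are known from the classification of groups
of rank $3$ \cite{Bannai,KL,Liebeck,LS}. The $k$-set-homogeneous graphs were
found by Devillers for $k\ge4$ (see \cite{Devillers} and \cite[Section~1]{LYZ}).
Zhou \cite{Zhou} proved that $3$-set-homogeneous graphs are $2$-homogeneous, and
the cases $k=2,3$ were completed in \cite{LYZ}.

All graphs below are finite. We write $\C_n$ for a cycle, $\K_n$ for a complete
graph, $\ov\Ga$ for the complement of $\Ga$, and $n\K_m$ for $n$ disjoint copies
of $\K_m$. We put $\K_{n[m]}=\ov{n\K_m}$, and call the Cartesian product
$\K_n\square\K_n$ a \emph{grid}. The other graphs in the main theorem are
described in Definition~\ref{def:families}.

\begin{theorem}[Li, Yin and Zhou]\label{th:main}
For every positive integer $k$, the finite $k$-set-homogeneous graphs are
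exactly the finite $k$-homogeneous graphs. Moreover, a $2$-homogeneous graph
$\Ga$ satisfies one of the following.
\begin{enumerate}
\item $\Ga$ is $\C_5$, $\K_3\square\K_3$, $n\K_m$ or $\K_{n[m]}$, and is
homogeneous.
\item $\Ga$ is the Schl\"afli graph or its complement, and is $4$-homogeneous
but not $5$-homogeneous.
\item $\Ga$ or $\ov\Ga$ is $\K_n\square\K_n$ with $n\ge4$, $\VO^\pm_{2m}(2)$
with $m\ge2$, $\Ga(\mathrm O_6^-(q))$ with $q\ge3$, the Higman--Sims graph or
the McLaughlin graph, and $\Ga$ is $3$-homogeneous but not $4$-homogeneous.
\item $\Ga$ is an orbital graph of a primitive group of rank $3$ that does not
occur in {\rm(1)--(3)}, and is not $3$-homogeneous.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark on Theorem~\ref{th:main}.} This is \cite[Theorem~1.2]{LYZ}.
The bounds in (3) leave out only $\VO_2^\pm(2)$ and $\Ga(\mathrm O_6^-(2))$,
which belong to (1) and (2). We quote the known fact that the graphs in (1), (2)
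and (3) are respectively homogeneous \cite{Gardiner}, $4$-homogeneous
(\cite{Buczak}, see also \cite[Section~2]{Cam26}) and $3$-homogeneous
\cite[Corollary~1.2]{CM}. The completeness of the lists in those works is not
assumed.

\begin{definition}\label{def:families}
\begin{enumerate}
\item Let $Q$ be a non-degenerate quadratic form of type $\pm$ on $\F_2^{2m}$.
The graph $\VO^\pm_{2m}(2)$ has the vectors as vertices, and joins distinct
$x,y$ when $Q(x+y)=0$.
\item The graph $\Ga(\mathrm O_6^-(q))$ joins orthogonal points of the elliptic
quadric in $\mathrm{PG}(5,q)$. For $q=2$ its complement is the \emph{Schl\"afli
graph}.
\item The \emph{Higman--Sims graph} and the \emph{McLaughlin graph} are the rank
$3$ graphs of $\mathrm{HS}$ and $\mathrm{McL}$ of orders $100$ and $275$ and
valencies $22$ and $112$.
\end{enumerate}
\end{definition}

The substance of Theorem~\ref{th:main} lies in the next two statements.

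\begin{theorem}\label{th:two}
Every $2$-set-homogeneous graph is $2$-homogeneous.
\end{theorem}

\begin{theorem}\label{th:three}
Every $3$-set-homogeneous graph occurs in Theorem~{\rm\ref{th:main}(1)--(3)},
and so is $3$-homogeneous.
\end{theorem}

In \cite{LYZ}, Theorem~\ref{th:two} is deduced from a description of all groups
that act $2$-set-homogeneously. That description rests on finding the primitive
groups of rank $4$ with a non-self-paired orbital. Theorem~\ref{th:main} needs
neither result, and we do not reprove them. We use instead the maximality of the
full automorphism group (Lemma~\ref{lem:max}). The affine case, which occupies
Sections~3 and~4 of \cite{LYZ}, then takes one sentence. In the almost simple
case the group is the full normaliser of its socle, and this allows the
candidates to be treated in a few large classes. For Theorem~\ref{th:three}, one
argument with affine lines deals with every affine group over a field of order
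at least $3$. Each remaining infinite family is settled in a few lines, with no
use of primitive prime divisors. The Magma computations of \cite{LYZ} are not
needed.

Like the original proof, ours depends on the classification of finite simple
groups, through the lists of groups of ranks $4$ and $3$
(Theorems~\ref{th:rank4} and~\ref{th:rank3}). We also quote tabulated orders and
subdegrees of individual groups. No result proved in \cite{LYZ} is used, but the
plan of reducing to these two lists comes from there. So do the ideas of
counting triples and of comparing collinear with non-collinear triples. Other
borrowed arguments are credited where they occur.

Section~\ref{sec:red} reduces Theorem~\ref{th:two} to almost simple groups of
rank $4$. These are treated in Section~\ref{sec:rank4}, and the proof is
completed in Section~\ref{sec:two}. Theorem~\ref{th:three} is proved in
Section~\ref{sec:three}, and Theorem~\ref{th:main} in Section~\ref{sec:main}.

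\section{A reduction}\label{sec:red}

From now on $\Ga$ is a $2$-set-homogeneous graph with vertex set $\Om$, and
$G=\Aut(\Ga)$. A \emph{pair} is a $2$-subset of $\Om$. It is \emph{reversible}
if some element of $G$ interchanges its two vertices. Clearly $\Ga$ is
$2$-homogeneous if and only if all pairs are reversible.

\begin{lemma}\label{lem:max}
Suppose that $\Ga$ is neither complete nor empty.
\begin{enumerate}
\item A $G$-invariant function on pairs takes at most two values. A
$G$-invariant graph on $\Om$ is complete, empty, $\Ga$ or $\ov\Ga$.
\item If $G\le X\le\Sym(\Om)$ and $X$ is intransitive on pairs, then $X=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges and the non-edges are the two orbits of $G$ on pairs. This gives (1).
In (2) they must also be the orbits of $X$, so $X\le\Aut(\Ga)$.
\end{proof}

\begin{lemma}\label{lem:red}
Either $\Ga$ is $n\K_m$ or $\K_{n[m]}$, or else $G$ is primitive, $\Ga$ and
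$\ov\Ga$ have diameter $2$, and one of the following holds:
\begin{enumerate}
\item $\Ga$ or $\ov\Ga$ is a grid;
\item $G$ is affine;
\item $G$ is almost simple.
\end{enumerate}
Except possibly in case {\rm(3)}, $\Ga$ is $2$-homogeneous.
\end{lemma}

\begin{proof}
We may assume that $\Ga$ is neither complete nor empty, and we apply
Lemma~\ref{lem:max}(1) repeatedly. If $G$ has a non-trivial block system, then
joining the vertices within each block gives an invariant graph $n\K_m$, which
is $\Ga$ or $\ov\Ga$. So let $G$ be primitive. Then $\Ga$ and $\ov\Ga$ are
connected, and they have diameter $2$ because distance is an invariant. By the
O'Nan--Scott theorem \cite{LPS1}, $G$ is affine or almost simple, or preserves a
decomposition $\Om=\Delta^t$ with $t\ge2$, or has diagonal type.

If $\Om=\Delta^t$, then Hamming distance is an invariant with $t$ values. Hence
$t=2$, and (1) holds.

In diagonal type, $\Om$ is the set of right cosets of the diagonal subgroup $D$
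of $T^t$, where $T$ is non-abelian simple and $t\ge2$. Also
$G\le T^t.(\mathrm{Out}(T)\times\mathrm S_t)$. Given a pair $\{Dx,Dy\}$, write
$xy^{-1}=(z_1,\dots,z_t)$. The set of orders of the elements $z_i^{-1}z_j$
depends only on the pair, and is $G$-invariant. For $x=(g,1,\dots,1)$ and $y=1$
this set is $\{1,|g|\}$. By Burnside's theorem $|T|$ has at least three prime
divisors, so we obtain three values, a contradiction.

The graphs $n\K_m$, the grids and their complements are plainly $2$-homogeneous.
If $G$ is affine, then $\Ga$ is a Cayley graph of an abelian group, and the
familiar automorphism $x\mapsto a+b-x$ reverses $\{a,b\}$.
\end{proof}

\begin{lemma}\label{lem:norm}
Suppose that $\Ga$ is not $2$-homogeneous, and let $S$ be the socle of $G$. Then
the reversible pairs form a single orbit, $G$ has rank $4$, and
$G=N_{\Sym(\Om)}(S)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:red}, $S$ is non-abelian simple. By the Feit--Thompson theorem
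it contains an involution $t$, and $t$ reverses some pair. So exactly one of the
two orbits on pairs consists of reversible pairs, and $G$ has rank $1+1+2$.

Let $N=N_{\Sym(\Om)}(S)$. If $N$ were transitive on pairs, then every pair would
be reversed by an $N$-conjugate of $t$, and these conjugates lie in $S\le G$.
Hence $N$ is intransitive on pairs, and $N=G$ by Lemma~\ref{lem:max}(2).
\end{proof}

\section{Almost simple primitive groups of rank $4$}\label{sec:rank4}

In this section we show that the following situation does not arise.

\begin{hypothesis}\label{hyp:two}
The group $G=\Aut(\Ga)$ is primitive and almost simple, with socle $S$. The
edges of $\Ga$ are reversible, and there are non-edges, which are not
reversible.
\end{hypothesis}

Let $W$ be a finite vector space with a non-degenerate quadratic, hermitian or
symplectic form. Write $B$ for the corresponding sesquilinear form, assumed
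non-degenerate, and $I$ for the isometry group. A \emph{classical set} is one of
the following:
\begin{itemize}
\item[(O)] the points $\langle u\rangle$ of an orthogonal space with $Q(u)=c$,
for a fixed $c\ne0$;
\item[(U)] the non-singular points of a unitary space;
\item[(F)] the quadratic forms of one type that polarise to $B$, where $W$ is
symplectic of characteristic $2$.
\end{itemize}
In (F), fix one form $Q$. The forms polarising to $B$ are the forms
$Q_u=Q+B(u,\cdot)^2$ with $u\in W$, so they make up an affine space on which
semisimilarities act as collineations. The form $Q_u$ has the same type as $Q$
if and only if $Q(u)=a^2+a$ for some scalar $a$; see \cite{Inglis}. We call $Q$
and $Q_u$ \emph{tangent} if $u\ne0$ and $Q(u)=0$. This relation is symmetric and
is preserved by semisimilarities.

The groups of rank at most $5$ were listed by Bannai \cite{Bannai} for
alternating socle (see also \cite{MS}), by Praeger and Soicher \cite{PS} for
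sporadic socle, and by Cuypers \cite[Theorem~1.1]{Cuypers} for socle of Lie
type. We need only rank $4$. In the next statement the $68$ lines of Cuypers'
Table~I, which is reprinted in \cite[Appendix~2]{LYZ}, are sorted by means of
the standard isomorphisms \cite[Section~2.9]{KlL} and the embeddings of $G_2(q)$
and $\Omega_7(q)$ used in \cite{LPS2}.

\begin{theorem}[\cite{Bannai,Cuypers,PS}]\label{th:rank4}
Let $G$ be an almost simple primitive group of rank $4$ on $\Om$, with socle
$S$, and let $\alpha\in\Om$. Then one of the following holds.
\begin{enumerate}
\item $S=L'$ for a group $L$ of Lie type, and $\Om$ is the coset space of a
parabolic subgroup of $L$ {\rm(lines 1, 12, 14--16, 22--25, 27, 28, 37--43,
51--54, 58, 59, 61, 63, 65, 67, 68)}. Here $L=S$, or $L$ is $\Sp_4(2)$,
$G_2(2)$, ${}^2G_2(3)$ or ${}^2F_4(2)$.
\item $\Om$ is a classical set, and $S$ is the simple classical group of the
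underlying space {\rm(lines 2--4, 7, 18--20, 26, 29, 44, 45)}.
\item $G$ acts by semisimilarities on a classical set $\Om$. Either
$S=\PO_7(q)$, and $\Om$ has type {\rm(O)} in dimension $8$; or $S=G_2(q)$ with
$q>2$, and $\Om$ has type {\rm(O)} in dimension $7$ or type {\rm(F)} in
dimension $6$ {\rm(lines 21, 47, 55, 56)}.
\item $C_{\Aut(S)}(S_\alpha)=\langle\sigma\rangle$ for a standard field, graph
or graph-field automorphism $\sigma$ of order $2$, and $(S,S_\alpha)$ is one of
the following {\rm(lines 5, 6, 8, 30, 64, 66):}
\begin{gather*}
(\PSL_3(4),\PSL_3(2)),\quad(\PSU_6(2),\Sp_6(2)),\quad({}^2E_6(2),F_4(2)),\\
(\PSL_6(2),\Sp_6(2)),\quad(E_6(2),F_4(2)),\quad(\PSL_3(4),\PSU_3(2)).
\end{gather*}
\item $G$ acts naturally on the $3$-subsets of a set of size at least $7$; on
the partitions of a set of size $12$ or $14$ into two halves; on the
non-incident point-hyperplane pairs of $\F_2^m$, $m\ge3$; or on the
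non-degenerate $2$-spaces of a symplectic space, or the elliptic $2$-spaces of
an orthogonal space, of dimension at least $6$ over $\F_2$ {\rm(lines 13, 17,
46)}.
\item $(S,|\Om|)$ is $(\PSL_2(11),11)$, $(\PSL_3(4),56)$, $(\PSU_3(5),50)$,
$(\PSU_4(3),162)$, $(\PSU_6(2),1408)$, $(\PSU_3(3),28)$, $(\PSU_3(3),36)$ or
$(G_2(4),416)$, and $N_{\Sym(\Om)}(S)$ has rank at most $3$ {\rm(lines 9, 11,
33--36, 57, and lines 55, 56 with $q=2$)}.
\item $(S,S_\alpha)$ is in Table~{\rm\ref{tb:four}}.
\item $S$ is sporadic. The tables of {\rm\cite[Chapter~4]{PS}} show that all
orbitals are then self-paired.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The actions in Theorem~\ref{th:rank4}(7). For the data see
\cite[Table~9]{BGLPS}, \cite[Section~8]{Cuypers} and
\cite{Bannai,Atlas,WebAtlas}.}\label{tb:four}
\[
\begin{array}{cllrl}
\hline
\text{line}&S&S_\alpha&|\Om|&\text{non-trivial subdegrees of }S\\
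\hline
 &\A_{12}&\M_{12}&2520&440,\ 495,\ 1584\\
10&\PSL_2(19)&\A_5&57&6,\ 20,\ 30\\
31&\PSU_4(3)&2^4{:}\A_6&567&30,\ 96,\ 120,\ 320\\
32&\PSU_3(5)&\M_{10}&175&12,\ 72,\ 90\\
48&\PO_7(3)&\Sp_6(2)&3159&288,\ 630,\ 2240\\
49&\PO_8^+(2)&\A_9&960&84,\ 315,\ 560\\
50&\PO_8^+(3)&\PO_8^+(2)&28431&960,\ 960,\ 960,\ 3150,\ 22400\\
60&{}^2F_4(2)'&\PSL_3(3).2&1600&312,\ 351,\ 936\\
62&F_4(2)&\Sp_8(2)&69888&272,\ 2295,\ 30600,\ 36720\\
\hline
\end{array}
\]
\end{table}

For the rest of the section we assume Hypothesis~\ref{hyp:two}. By
Lemma~\ref{lem:norm}, Theorem~\ref{th:rank4} applies to $G$, and every
permutation of $\Om$ that normalises $S$ lies in $G$.

\begin{lemma}\label{lem:par}
Case {\rm(1)} does not occur.
\end{lemma}

\begin{proof}
As $L$ normalises $S$, we have $L\le G$, and $L$ is normal in $G$. Let
$\mathcal W$ be the Weyl group and $\mathcal W_J$ the parabolic subgroup
corresponding to $L_\alpha$. The orbitals of $L$ correspond to the double cosets
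$\mathcal W_Jw\mathcal W_J$. The group $G$ permutes these double cosets by
symmetries of the Coxeter diagram that fix $J$. An involution
$w\in\mathcal W\setminus\mathcal W_J$ gives a self-paired orbital, so its pairs
are edges.

Apply this to a simple reflection outside $J$ and to the longest element $w_0$.
All edges are equivalent under $G$, so $w_0\in\mathcal W_Js\mathcal W_J$ for
some simple reflection $s$. Hence $w_0$ has an expression in which $s$ occurs
once and all other letters lie in $J$. Deleting letters, we may assume that it
is reduced. Every element of $\mathcal W$ is a subword of this expression, so
$\mathcal W=\mathcal W_J\cup\mathcal W_Js\mathcal W_J$. Then $L$ is
$2$-transitive, a contradiction.
\end{proof}

\begin{lemma}\label{lem:class}
Cases {\rm(2)} and {\rm(3)} do not occur.
\end{lemma}

\begin{proof}
In case (2), the isometry group $I$ normalises $S$. In case (3), orthogonality
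(in type (O)) or tangency (in type (F), where $q\ge4$) defines a graph on $\Om$
that is neither complete nor empty. It is invariant under both $G$ and $I$, and
it is $\Ga$ or $\ov\Ga$ by Lemma~\ref{lem:max}(1). So in both cases $I$ induces
a subgroup of $G$. It remains to see that $I$ reverses every pair.

In type (O), choose representatives $u,w$ of the two points with $Q(u)=Q(w)$,
and interchange them. In type (U), choose $u,w$ of norm $1$ and put $b=B(u,w)$.
Map $w\mapsto u$ and $u\mapsto\theta w$, where $\theta=b/\bar b$, or $\theta=1$
if $b=0$. In each case we have an isometry of $\langle u,w\rangle$, and it
extends to $W$ by Witt's theorem.

In type (F) we follow \cite{Inglis}. Let the pair be $\{Q,Q_u\}$, and write
$Q(u)=a^2+a$ with $a\ne0$. The transvection $x\mapsto x+a^{-1}B(x,u)u$ is an
involution in $I$. It sends $Q$ to $Q+(a^{-2}Q(u)+a^{-1})B(u,\cdot)^2=Q_u$.
\end{proof}

\begin{lemma}\label{lem:inv}
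Case {\rm(4)} does not occur.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ induces a permutation of $\Om$ that fixes $\alpha$ and
normalises $S$, so $\sigma\in G$. The stabiliser $G_\alpha$ normalises
$S_\alpha$, and hence centralises $\sigma$. By primitivity
$G_\alpha=C_G(\sigma)$. We may therefore identify $\Om$ with the conjugacy class
of $\sigma$, and the order of $ab$ is an invariant of the pair $\{a,b\}$.

Next, $\sigma$ inverts an element $g\in S$ of order $3$. In the first three
cases $\sigma$ induces the field automorphism on a subgroup $\SL_2(4)$, and we
take $g$ diagonal in that subgroup. In the next two, $\sigma$ interchanges the
commuting subgroups $\SL_2(2)$ at the two ends of the Dynkin diagram. We take
$g=x^{-1}x^\sigma$, with $x$ of order $3$ in one of them. In the last case
$\sigma$ is $x\mapsto(\bar x^{\mathsf T})^{-1}$, and we take
$g=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)\oplus(1)$. In every
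case $\sigma\sigma^g=g^2$ has order $3$.

If $ab$ has odd order, then the dihedral group $\langle a,b\rangle$ reverses
$\{a,b\}$. Hence $|ab|=3$ for all edges, and $|ab|$ is a fixed even number for
all non-edges. Let $\{a,b\}$ be a non-edge, and let $z$ be the involution in
$\langle ab\rangle$. Then $az$ is conjugate to $a$ or $b$, and $\{a,az\}$ is a
pair whose product has order $2$. So $|ab|=2$.

We finish as in Fischer's theory of $3$-transpositions \cite{Fischer}. Since
$\Ga$ has diameter $2$, the vertices $a,b$ have a common neighbour $c$. The
assignment $(12)\mapsto a$, $(23)\mapsto c$, $(34)\mapsto b$ respects the
Coxeter relations, so it defines a homomorphism $\mathrm S_4\to G$. The image of
$(13)(24)$ reverses the non-edge $\{a,b\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rest}
Cases {\rm(5)--(8)} do not occur.
\end{lemma}

\begin{proof}
Case (6) contradicts Lemma~\ref{lem:norm}, and case (8) contradicts
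Hypothesis~\ref{hyp:two}. In cases (5) and (7) we give an invariant of pairs
with at least three values, contrary to Lemma~\ref{lem:max}(1).

In case (7), use the length of the $S_x$-orbit of $y$. It is symmetric in $x$
and $y$, and is $G$-invariant as $S$ is normal in $G$.

For $3$-subsets, use the size of the intersection. For partitions, use the least
size of an intersection of two parts. For point-hyperplane pairs, count the
incidences between the point of either one and the hyperplane of the other. If
$(e_i)$ and $(f_i)$ are dual bases, then $(e_1,f_1)$ has $0$, $1$ and $2$ such
incidences with $(e_1,f_1+f_2)$, $(e_1+e_2,f_2)$ and $(e_2,f_2)$, respectively.

For $2$-spaces, record whether they meet, are orthogonal, or neither. The space
contains a copy of the even-weight vectors of $\F_2^6$, with quadratic form half
the weight. Let $U_{ijl}$ be the elliptic $2$-space of such vectors supported in
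$\{i,j,l\}$. Then $U_{123}$ realises the three possibilities with $U_{124}$,
$U_{456}$ and $U_{145}$.
\end{proof}

\section{Proof of Theorem~\ref{th:two}}\label{sec:two}

Suppose that $\Ga$ is $2$-set-homogeneous but not $2$-homogeneous. By
Lemmas~\ref{lem:red} and~\ref{lem:norm}, $G$ has rank $4$, and $\Ga$ or $\ov\Ga$
satisfies Hypothesis~\ref{hyp:two}. Lemmas~\ref{lem:par}--\ref{lem:rest} exclude
every case of Theorem~\ref{th:rank4}.\qed

\section{Finite $3$-set-homogeneous graphs}\label{sec:three}

\subsection{Preliminaries}

By Lemma~\ref{lem:red} and Theorem~\ref{th:two}, it suffices to prove
Theorem~\ref{th:three} under the following assumption.

\begin{hypothesis}\label{hyp:three}
The graph $\Ga$ is $3$-set-homogeneous, neither $\Ga$ nor $\ov\Ga$ is a grid,
and $G=\Aut(\Ga)$ is an affine or almost simple primitive group of rank $3$.
\end{hypothesis}

Thus $\Ga$ is strongly regular, with parameters $(v,\kappa,\lambda,\mu)$ say.
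Two non-adjacent vertices have $\bar\lambda=v-2\kappa+\mu-2$ common
non-neighbours. The next lemma holds for any graph; for $j=2$ compare
\cite[Theorem~1.3]{Zhou}.

\begin{lemma}\label{lem:equal}
Let $\Ga$ be $j$-homogeneous and $(j+1)$-set-homogeneous, and let distinct
vertices $x_1,\dots,x_j,z$ induce the graph $T$. Let $Z$ be the set of vertices
outside $\{x_1,\dots,x_j\}$ that have the same neighbours as $z$ in this set.
Then the orbits of $G_{x_1\dots x_j}$ on $Z$ have equal length, and their number
divides $|\Aut(T)|$.
\end{lemma}

\begin{proof}
The group $G\times\Aut(T)$ is transitive on the embeddings of $T$ as an induced
subgraph. So $\Aut(T)$ permutes the $G$-orbits on these embeddings transitively.
As $G$ is transitive on the embeddings of $T-z$, these $G$-orbits correspond to
the orbits of $G_{x_1\dots x_j}$ on $Z$, with proportional lengths.
\end{proof}

\subsection{The affine case over fields of order at least $3$}

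\begin{lemma}\label{lem:aff}
Under Hypothesis~{\rm\ref{hyp:three}}, suppose that $G$ is affine and
$G\le\AGaL_m(q)$ with $q\ge3$. Then $\Ga=\C_5$.
\end{lemma}

\begin{proof}
Suppose first that $m\ge2$. Since $G$ permutes the affine lines, a collinear
triple and a non-collinear triple never induce isomorphic subgraphs.

We claim that each line is a clique or a coclique. If not, then after passing to
$\ov\Ga$ if necessary, some line $\ell$ contains an induced path $x,y,z$. So all
induced paths on three vertices are collinear. Let $C$ be the component of the
subgraph on $\ell$ that contains $x,y,z$. As $\Ga$ is connected, some
$w\notin C$ has a neighbour in $C$, and then $w\notin\ell$. If $w$ is adjacent
to one end of an edge of $C$, then it is adjacent to the other, for otherwise we
have a non-collinear induced path. Thus $w$ is adjacent to all of $C$. But now
$x,w,z$ is a non-collinear induced path. This proves the claim.

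Both kinds of line occur, so all triangles and all $3$-cocliques are collinear.
Suppose that three clique lines pass through a vertex $x$. Choose vertices other
than $x$: one vertex $y_1$ on the first line, one vertex $y_2$ on the second,
and two vertices $y_3,y_3'$ on the third. As triangles are collinear,
$\{y_1,y_2,y_3\}$ and $\{y_1,y_2,y_3'\}$ are cocliques. So both triples are
collinear, which puts $y_1$ on the third line, a contradiction. Hence $x$ lies
on at most two clique lines, and likewise on at most two coclique lines. This
gives $(q^m-1)/(q-1)\le4$, so $q=3$ and $m=2$. The clique lines form two
parallel classes, and $\Ga$ is a grid, which was excluded.

Now let $m=1$. By the case just treated, $\F_q$ has no proper subfield of order
at least $3$. So $q$ is an odd prime, or $q=2^d$ with $d$ prime. Let $G_0$ be
the stabiliser of $0$.

If $q$ is prime, then two-point stabilisers are trivial, and $\Ga$ and $\ov\Ga$
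both have valency $\kappa=|G_0|$, which is even as $q$ is odd. Take non-adjacent
$x,y$. By Lemma~\ref{lem:equal}, $x$ has at most two neighbours adjacent to $y$
and at most two not adjacent to $y$. Thus $\kappa\in\{2,4\}$. Since
$q=2\kappa+1$ is prime, $\Ga=\C_5$.

If $q=2^d$, let $C=G_0\cap\F_q^\times$ have index $e$ in $\F_q^\times$. The
group $G_0/C$ has order $1$ or $d$, and has two orbits on the $e$ cosets of $C$.
So $e\in\{2,d+1,2d\}$. As $e$ is odd, we get $d=2$. But primitive groups of
degree $4$ have rank $2$.
\end{proof}

\subsection{The remaining groups of rank $3$}

The following is the part of the rank $3$ classification that we still need. It
is read from \cite[Sections~11.3 and~11.4]{BVM}, omitting repetitions and groups
that are not full automorphism groups. See also \cite[Section~2.2]{BGLR} for the
parameters.

\begin{theorem}[\cite{Bannai,KL,Liebeck,LS}]\label{th:rank3}
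Let $G=\Aut(\Ga)$ be a primitive group of rank $3$. Suppose that $G$ is almost
simple, or is affine and lies in no group $\AGaL_m(q)$ with $q\ge3$. Then $\Ga$
or $\ov\Ga$ is one of the following:
\begin{enumerate}
\item a grid, $\VO^\pm_{2m}(2)$ with $m\ge2$, the Higman--Sims graph or the
McLaughlin graph;
\item the point graph of a thick classical generalised quadrangle or of its
dual;
\item the line graph of $\K_m$, $m\ge5$;
\item the graph on $\F_2^2\otimes\F_2^m$, $m\ge3$, joining tensors whose
difference has rank $1$;
\item the point graph of a polar space of rank at least $3$, of the Grassmannian
of lines of $\mathrm{PG}(m,q)$ with $m\ge3$, or of the geometry $D_{5,5}(q)$ or
$E_{6,1}(q)$;
\item the non-orthogonality graph on a classical set in dimension at least $3$,
of type {\rm(O)} over $\F_2$ or $\F_3$, or of type {\rm(U)} over $\F_4$;
\item the tangency graph on a classical set of type {\rm(F)} over $\F_4$ or
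$\F_8$, in dimension at least $4$;
\item a graph in Table~{\rm\ref{tb:three}};
\item the graph of $\PSU_3(3).2$, $\PSU_4(3).2^2$ or $\mathrm{Co}_2$ with
parameters $(36,14,4,6)$, $(162,56,10,24)$ or $(2300,891,378,324)$,
respectively.
\end{enumerate}
In {\rm(5)} the group $G$ preserves the lines of the geometry, and in {\rm(6)}
and {\rm(7)} it acts by semisimilarities.
\end{theorem}

\begin{table}[ht]
\caption{The graphs in Theorem~\ref{th:rank3}(8). The prime power $r$ divides
$v(v-\kappa-1)\bar\lambda/6$ but does not divide $|G|$.}\label{tb:three}
\small
\[
\begin{array}{llrr}
\hline
G&(v,\kappa,\lambda,\mu)&\bar\lambda&r\\
\hline
\PSU_3(5).2&(50,7,0,1)&35&7^2\\
\PSL_3(4).2^2&(56,10,0,2)&36&3^3\\
\M_{22}.2&(77,16,0,4)&47&47\\
\mathrm J_2.2&(100,36,14,12)&38&19\\
\mathrm S_{10}&(126,25,8,4)&78&13\\
\M_{22}&(176,70,18,34)&68&17\\
\M_{23}&(253,112,36,60)&87&29\\
G_2(4).2&(416,100,36,20)&234&13^2\\
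\M_{24}&(1288,495,206,180)&476&17\\
\PSU_6(2).2&(1408,567,246,216)&488&61\\
\mathrm{Suz}.2&(1782,416,100,96)&1044&29\\
\Fi_{22}.2&(3510,693,180,126)&2248&281\\
\mathrm{Ru}&(4060,1755,730,780)&1328&83\\
\Fi_{22}&(14080,3159,918,648)&8408&1051\\
\Fi_{23}&(31671,3510,693,351)&25000&5^3\\
\Fi_{23}&(137632,28431,6030,5832)&86600&433\\
\Fi_{24}&(306936,31671,3510,3240)&246832&15427\\
2^8{:}\mathrm S_{10}&(256,45,16,6)&170&17\\
2^8{:}\PSL_2(17)&(256,102,38,42)&92&23\\
2^{10}{:}\SL_5(2)&(1024,155,42,20)&732&61\\
2^{11}{:}\M_{24}&(2048,276,44,36)&1530&17\\
2^{11}{:}\M_{24}&(2048,1288,792,840)&310&31\\
2^{16}{:}\Omega_{10}^+(2)&(65536,2295,310,72)&61016&29\\
\hline
\end{array}
\]
\end{table}

\begin{lemma}\label{lem:fam}
The only $3$-set-homogeneous graphs in Theorem~{\rm\ref{th:rank3}(2)--(7)} are
the graphs $\Ga(\mathrm O_6^-(q))$.
\end{lemma}

\begin{proof}
In case (2), all $3$-cocliques must have the same number of common neighbours.
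For a quadrangle of order $(s,t)$ with $s,t>1$, this forces $t=s^2$, by a
theorem of Bose and Shrikhande \cite[1.2.4]{PT}. The orders in question are
$(q,q)$, $(q,q^2)$, $(q^2,q)$, $(q^2,q^3)$ and $(q^3,q^2)$. Only $(q,q^2)$
qualifies, and it gives $\Ga(\mathrm O_6^-(q))$.

In each other case we find two inequivalent triangles. In (3), the triangles
$\{12,13,23\}$ and $\{12,13,14\}$ have $0$ and $m-4$ common neighbours. In (4),
the triangles $\{0,a\otimes x,a\otimes y\}$ and $\{0,a\otimes x,b\otimes x\}$
have $2^m-3$ and $1$ common neighbours. In (5)--(7) we find a collinear triangle
and a non-collinear one.

In (5) the geometry contains a projective plane, which supplies both.

In (6), take adjacent vertices $\langle u\rangle$ and $\langle w\rangle$,
spanning a projective line $\ell$. Scale $w$ so that $B(u,w)=B(u,u)$ over
$\F_3$, and $B(u,w)=1$ otherwise. Let $c=1$ in type (O), and let
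$c\in\F_4\setminus\F_2$ in type (U). Then $\langle u+cw\rangle$ is a vertex
adjacent to both, so $\ell$ contains a triangle. By connectivity, some vertex
$z\notin\ell$ has a neighbour on $\ell$. Then $z^\perp$ contains only one point
of $\ell$. So $z$ is adjacent to two vertices of the triangle, and forms a
non-collinear triangle with them.

In (7), let $Q$ be a vertex. Choose $u,w$ with $Q(u)=Q(w)=0$ and $B(u,w)=1$, and
a scalar $c\ne0,1$. Then $Q_u((1+c)u)=0$ and $Q_u(u+w)=1+1=0$. So
$\{Q,Q_u,Q_{cu}\}$ and $\{Q,Q_u,Q_w\}$ are triangles, and only the first lies on
an affine line.
\end{proof}

\begin{lemma}\label{lem:spor}
No graph in Theorem~{\rm\ref{th:rank3}(8)} or {\rm(9)} is $3$-set-homogeneous.
\end{lemma}

\begin{proof}
There are $v(v-\kappa-1)\bar\lambda/6$ cocliques of size $3$. In (8) this number
does not divide $|G|$, so they do not form one orbit.

In (9) we use Lemma~\ref{lem:equal} with $j=2$. For $v=36$, an arc $(x,y)$ has
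stabiliser of order $24$. This group would have one or two orbits of equal
length on the $9$ vertices other than $y$ that are adjacent to $x$ but not to
$y$, which is impossible.

For $v=162$, the group $G_x$ has subdegrees $1,8,32,64$ on the $105$
non-neighbours of $x$ \cite[Section~10.48]{BVM}. So the $72$ common
non-neighbours of a non-edge $\{x,y\}$ split into $G_{xy}$-orbits of unequal
lengths $8$ and $64$.

For $v=2300$, the group $G_x$ has subdegrees $1,42,336,512$ on the $891$
neighbours of $x$ \cite[Section~10.88]{BVM}. So the $378$ common neighbours of
an edge split into orbits of unequal lengths $42$ and $336$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:three}}

The graphs $n\K_m$, the grids and their complements all occur in
Theorem~\ref{th:main}(1) or (3), so we may assume Hypothesis~\ref{hyp:three}. By
Lemma~\ref{lem:aff}, either $\Ga=\C_5$ or Theorem~\ref{th:rank3} applies. In the
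latter case Lemmas~\ref{lem:fam} and~\ref{lem:spor} leave, up to complement,
only the graphs $\Ga(\mathrm O_6^-(q))$ and those in
Theorem~\ref{th:rank3}(1).\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

We first show that the graphs in (3) are not $4$-set-homogeneous, and that those
in (2) are not $5$-set-homogeneous. Except for the McLaughlin graph, we do this
by finding isomorphic induced subgraphs with different numbers of common
neighbours.

\smallskip
\noindent\emph{The grids with $n\ge4$.} The sets $\{(1,1),(1,2),(2,3),(2,4)\}$
and $\{(1,1),(1,2),(2,3),(3,3)\}$ both induce $2\K_2$. They have $0$ and $1$
common neighbours.

\smallskip
\noindent\emph{The graphs $\VO^\pm_{2m}(2)$.} The graph $\VO_4^+(2)$ is the
complement of $\K_4\square\K_4$. In all other cases the space contains a copy of
the even-weight vectors of $\F_2^5$, with $Q$ equal to half the weight. Put
$a=e_1+e_2$, $b=e_1+e_3$ and $c=e_1+e_4$. The coclique $\{0,a,b,c\}$ has the
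common neighbour $e_2+e_3+e_4+e_5$. The coclique $\{0,a,b,a+b\}$ has none,
because $Q(z)+Q(z+a)+Q(z+b)+Q(z+a+b)=B(a,b)=1$ for all $z$.

\smallskip
\noindent\emph{The graphs $\Ga(\mathrm O_6^-(q))$ with $q\ge3$.} The singular
points of an elliptic $4$-space form a coclique. Four of them on a conic have
$q+1$ common neighbours. Four of them that span the $4$-space have $2$.

\smallskip
\noindent\emph{The Higman--Sims graph.} The neighbours of a vertex form a
coclique. They are the points of the Steiner system $S(3,6,22)$, whose blocks
are the non-neighbours of that vertex. Four points have $2$ or $1$ common
neighbours according as they lie in a block or not.

\smallskip
\noindent\emph{The McLaughlin graph.} The non-neighbours of a vertex induce the
graph of order $162$ in Lemma~\ref{lem:spor} \cite[Section~10.61]{BVM}. So the
stabiliser of an ordered $3$-coclique preserves a set of $8$ of its $72$ common
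non-neighbours. If the graph were $4$-set-homogeneous, then by
Lemma~\ref{lem:equal} with $j=3$ all orbits on these $72$ vertices would have
length divisible by $72/24=3$. This is a contradiction.

\smallskip
\noindent\emph{The Schl\"afli graph.} Its complement is the intersection graph
of the $27$ lines on a cubic surface. In the double-six notation, the cocliques
$\{a_1,\dots,a_5\}$ and $\{a_1,\dots,a_4,c_{56}\}$ have the sets of common
neighbours $\{b_6\}$ and $\{b_5,b_6\}$.

\smallskip
Now let $\Ga$ be $k$-set-homogeneous. For $k=1$ it is vertex-transitive, and so
$1$-homogeneous. For $k=2$ and $k=3$ it is $k$-homogeneous by
Theorems~\ref{th:two} and~\ref{th:three}. If $k\ge4$, then
Theorem~\ref{th:three} and the examples above show that $\Ga$ occurs in (1), or
that $k=4$ and $\Ga$ occurs in (2). In both cases $\Ga$ is $k$-homogeneous. The
converse implication is immediate from the definitions.

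The examples also prove the negative assertions in (2) and (3). Finally, let
$\Ga$ be a $2$-homogeneous graph that does not occur in (1)--(3). By
Lemma~\ref{lem:red}, $\Aut(\Ga)$ is primitive of rank $3$, with $\Ga$ as an
orbital graph. By Theorem~\ref{th:three}, $\Ga$ is not $3$-homogeneous. So (4)
holds.\qed

\begin{thebibliography}{99}

\bibitem{BGLR} J. Bamberg, M. Giudici, J. Lansdown and G. F. Royle, Separating
rank 3 graphs, arXiv:2211.02326.

\bibitem{BGLPS} J. Bamberg, M. Giudici, M. W. Liebeck, C. E. Praeger and
J. Saxl, The classification of almost simple $\frac32$-transitive groups,
\emph{Trans. Amer. Math. Soc.} 365 (2013), 4257--4311.

\bibitem{Bannai} E. Bannai, Maximal subgroups of low rank of finite symmetric
and alternating groups, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 18
(1971/72), 475--486.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular
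Graphs}, Cambridge University Press, 2022.

\bibitem{Buczak} J. M. J. Buczak, \emph{Finite Group Theory}, D.Phil. thesis,
Oxford, 1980.

\bibitem{Cam80} P. J. Cameron, 6-transitive graphs, \emph{J. Combin. Theory
Ser. B} 28 (1980), 168--179.

\bibitem{Cam26} P. J. Cameron, Around homogeneity, arXiv:2602.22181.

\bibitem{CM} P. J. Cameron and H. D. Macpherson, Rank three permutation groups
with rank three subconstituents, \emph{J. Combin. Theory Ser. B} 39 (1985),
1--16.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{Cuypers} H. Cuypers, Low rank permutation representations of the finite
groups of Lie type, in \emph{Geometries and Permutation Groups of Small Rank},
Ph.D. thesis, Utrecht, 1989.

\bibitem{Devillers} A. Devillers, \emph{Classification of Some Homogeneous and
Ultrahomogeneous Structures}, Ph.D. thesis, Universit\'e Libre de Bruxelles,
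2002.

\bibitem{Fischer} B. Fischer, Finite groups generated by 3-transpositions. I,
\emph{Invent. Math.} 13 (1971), 232--246.

\bibitem{Gardiner} A. Gardiner, Homogeneous graphs, \emph{J. Combin. Theory
Ser. B} 20 (1976), 94--102.

\bibitem{Inglis} N. F. J. Inglis, The embedding
$\mathrm O(2m,2^k)\le\Sp(2m,2^k)$, \emph{Arch. Math.} 54 (1990), 327--330.

\bibitem{KL} W. M. Kantor and R. A. Liebler, The rank 3 permutation
representations of the finite classical groups, \emph{Trans. Amer. Math. Soc.}
271 (1982), 1--71.

\bibitem{KlL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the
Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LYZ} C. H. Li, F.-G. Yin and J.-X. Zhou, The finite $k$-set homogeneous
graphs, arXiv:2602.19882.

\bibitem{Liebeck} M. W. Liebeck, The affine permutation groups of rank three,
\emph{Proc. London Math. Soc.} 54 (1987), 477--516.

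\bibitem{LPS1} M. W. Liebeck, C. E. Praeger and J. Saxl, On the O'Nan--Scott
theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc.
Ser. A} 44 (1988), 389--396.

\bibitem{LPS2} M. W. Liebeck, C. E. Praeger and J. Saxl, On the 2-closures of
finite permutation groups, \emph{J. London Math. Soc.} 37 (1988), 241--252.

\bibitem{LS} M. W. Liebeck and J. Saxl, The finite primitive permutation groups
of rank three, \emph{Bull. London Math. Soc.} 18 (1986), 165--172.

\bibitem{MS} M. Muzychuk and P. Spiga, Finite primitive groups of small rank:
symmetric and sporadic groups, \emph{J. Algebraic Combin.} 52 (2020), 103--136.

\bibitem{PT} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles},
2nd ed., European Mathematical Society, 2009.

\bibitem{PS} C. E. Praeger and L. H. Soicher, \emph{Low Rank Representations and
Graphs for Sporadic Groups}, Cambridge University Press, 1997.

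\bibitem{Ronse} C. Ronse, On homogeneous graphs, \emph{J. London Math. Soc.} 17
(1978), 375--379.

\bibitem{Sheehan} J. Sheehan, Smoothly embeddable subgraphs, \emph{J. London
Math. Soc.} 9 (1974), 212--218.

\bibitem{WebAtlas} R. A. Wilson et al., \emph{Atlas of Finite Group
Representations}, version 3, \texttt{brauer.maths.qmul.ac.uk/Atlas/v3}.

\bibitem{Zhou} J.-X. Zhou, Finite 3-set-homogeneous graphs, \emph{European J.
Combin.} 93 (2021), 103275.

\end{thebibliography}

\end{document}
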